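\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On semigroups whose maximal operator has $L^p$ norm $p/(p-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Stein's inequality, the maximal operator of a symmetric sub-Markovian semigroup has $L^p$ norm at most $p'=p/(p-1)$. Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel recently showed that equality holds on nonatomic spaces under a local compactness assumption. We give a necessary and sufficient condition for equality, valid for every such semigroup on every $\sigma$-finite measure space. The condition is tested on indicator functions and does not involve $p$. Hence equality holds either for all $1<p<\infty$ or for none.

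We deduce that equality is preserved when the measure and the Dirichlet form are replaced by comparable ones, and that it holds whenever the transition kernel does not charge the diagonal. For a convolution semigroup on a locally compact group, equality holds if and only if the spectrum of the generator accumulates at $0$ or at infinity. In particular, the heat maximal operator of a countable group has norm $p'$ exactly when the group is infinite and amenable. For general semigroups, we show that the spectrum does not decide the question.
\end{abstract}

\section{Introduction}\label{sec:intro}

An inequality can be sharp over a class of operators without being sharp for a given member of the class. Once the best constant for the class is known, it is natural to ask which members require it. In this paper we answer this question for the maximal inequality for symmetric semigroups.

Let $(T_t)_{t\ge0}$ be a strongly continuous positive symmetric sub-Markovian semigroup on a $\sigma$-finite measure space $(X,\mathcal F,\mu)$ with $\mu(X)>0$. Write $T_t=e^{-tA}$ on $L^2(\mu)$ and put $T^*f=\esssup_{t>0}T_t|f|$. Stein's maximal inequality states that
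\[
 \|T^*f\|_{L^p(\mu)}\le p'\|f\|_{L^p(\mu)},\qquad p'=\frac p{p-1},\quad 1<p<\infty .
\]
The constant is inherited from Doob's inequality for martingales. Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite[Theorem~1.1]{CHMNW} proved that $p'$ is the exact norm of $T^*$ if $\mu$ is nonatomic and $f\mapsto T_{t_0}(\one_Ff)$ is compact on $L^2(\mu)$ for some $t_0>0$ and some set $F$ of positive measure. Our aim is to replace these two assumptions by a condition that is both necessary and sufficient.

A \emph{clock} is a measurable function $\tau\colon E\to(0,\infty)$ that takes finitely many values and is defined on a set $E$ with $0<\mu(E)<\infty$. Sets such as $\{\tau<t\}$ are understood to be subsets of $E$. Define
\[
 \Theta(\tau)=\frac1{\mu(E)}\sum_{t}\int_{\{\tau=t\}}T_t\one_{\{\tau<t\}}\dd\mu,
 \qquad
 \theta(T)=\sup_\tau\Theta(\tau)\in[0,1].
\]
In probabilistic terms, choose $x$ uniformly in $E$ and run the Markov process from $x$ for time $\tau(x)$. Then $\Theta(\tau)$ is the probability of arriving at a point of $E$ where the clock is strictly smaller than $\tau(x)$. If the running time did not depend on $x$, symmetry would bound this probability by $1/2$.

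Our characterization is the following theorem.

\begin{theorem}\label{thm:main}
Let $(T_t)_{t\ge0}$ be a strongly continuous positive symmetric sub-Markovian semigroup on a $\sigma$-finite measure space. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|T^*\|_{L^p(\mu)\to L^p(\mu)}=p'$ for some $1<p<\infty$.
\item $\|T^*\|_{L^p(\mu)\to L^p(\mu)}=p'$ for every $1<p<\infty$.
\item $\theta(T)=1$.
\item For all $0<\alpha<1$ and $C<\infty$ there are integers $k_0<k_1$ and a set $F_{k_0}$ of finite positive measure such that the sets defined by
\[
 F_{k+1}=F_k\cup\{T_{2^k}\one_{F_k}>\alpha\}\qquad(k\ge k_0)
\]
satisfy $\mu(F_{k_1})>C\mu(F_{k_0})$.
\end{enumerate}
\end{theorem}

\noindent We call the semigroup \emph{extremal} if these conditions hold. Thus a semigroup that is not extremal has maximal norm strictly below $p'$ for every $1<p<\infty$.

We now discuss consequences of Theorem~\ref{thm:main}. The first shows that compactness can be replaced by a condition that requires no smoothing at all.

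\begin{corollary}\label{cor:diagonal}
Suppose that there are $t_0>0$ and a set $F$ with $0<\mu(F)<\infty$ such that
\begin{equation}\label{eq:diagonal}
 \inf\sum_i\ip{T_{t_0}\one_{F_i}}{\one_{F_i}}=0,
\end{equation}
where the infimum is over the finite measurable partitions $(F_i)$ of $F$. Then $(T_t)_{t\ge0}$ is extremal.
\end{corollary}

On a standard Borel space, \eqref{eq:diagonal} says that the transition kernel satisfies $T_{t_0}(x,\{x\})=0$ for almost every $x\in F$. The corollary contains \cite[Theorem~1.1]{CHMNW}; see Remark~\ref{rem:compact}.

On groups, the characterization becomes spectral.

\begin{corollary}\label{cor:groups}
Let $G$ be a second countable locally compact group with right Haar measure $\mu$. Let $(\nu_t)_{t\ge0}$ be a weakly continuous convolution semigroup of symmetric probability measures with $\nu_0=\delta_e$, and let $T_tf(x)=\int f(xg)\dd\nu_t(g)$. Then $(T_t)_{t\ge0}$ is extremal if and only if $A$ is unbounded or $0$ is an accumulation point of its spectrum. In particular:
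\begin{enumerate}[label=\textup{(\alph*)}]
\item On $\R^d$ and on $\Z^d$, every such semigroup other than the identity is extremal.
\item Let $G$ be countable and $Af=f-f*\nu$, where $\nu$ is a symmetric probability measure whose support generates $G$. Then $(T_t)_{t\ge0}$ is extremal if and only if $G$ is infinite and amenable.
\end{enumerate}
\end{corollary}

For graphs of moderate growth no homogeneity is needed.

\begin{corollary}\label{cor:graphs}
Let $X$ be an infinite connected graph of bounded degree, with counting measure, whose balls satisfy $\sup_x\log|B(x,r)|=o(r)$ as $r\to\infty$. Then the heat semigroup associated with $Af(x)=\sum_{y\sim x}(f(x)-f(y))$ is extremal.
\end{corollary}

Although extremality concerns an exact constant, it survives perturbations by arbitrary bounded factors. Let $\mathcal E(f)=\|A^{1/2}f\|_2^2$ be the Dirichlet form of $(T_t)_{t\ge0}$.

\begin{corollary}\label{cor:stability}
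Let $(S_t)_{t\ge0}$ be a strongly continuous positive symmetric sub-Markovian semigroup on $(X,\mathcal F,w\mu)$, with Dirichlet form $\mathcal E'$. Suppose that $\mathcal E$ and $\mathcal E'$ have the same domain and that, for some $C<\infty$,
\[
 C^{-1}\le w\le C,\qquad C^{-1}\mathcal E\le\mathcal E'\le C\mathcal E .
\]
Then $(S_t)_{t\ge0}$ is extremal if and only if $(T_t)_{t\ge0}$ is.
\end{corollary}

Outside the setting of groups, no spectral criterion exists.

\begin{proposition}\label{prop:not-spectral}
There are two symmetric Markov semigroups on nonatomic probability spaces whose generators are unbounded and unitarily equivalent, and exactly one of which is extremal.
\end{proposition}

\noindent We prove this in Appendix~\ref{sec:examples}. There we also give an extremal semigroup that does not approximate dyadic conditional expectations, so that the mechanism of \cite{CHMNW} is not necessary for extremality either.

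\subsection{Historical background}

The upper bound $p'$ comes from Rota's representation of the even powers of a symmetric Markov operator by reverse martingales \cite{Rota}. Stein applied it to semigroups \cite[Chapter~IV]{Stein}, and Starr \cite{Starr} extended Rota's theorem to positive contractions. For dyadic and tree-like filtrations the constant $p'$ is sharp, and Melas \cite{Melas} found the associated Bellman functions.

Sharpness for an individual semigroup is a recent topic. Ciccone and Wr\'obel \cite{CW} raised the question for the Euclidean heat semigroup. Madrid \cite{Madrid} showed that the centered Hardy--Littlewood maximal operator on $\R$ has norm $p'$, by realizing finite martingales at widely separated scales. The local compactness theorem of \cite{CHMNW}, which is the closest result to ours, settled the question of \cite{CW}. It also covers heat semigroups on complete manifolds and the classical orthogonal expansions, and it is extended there to subordinated semigroups and to infinite tensor products. All these results give sufficient conditions. We know of no earlier characterization of equality, and of no earlier proof that equality is independent of $p$.

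Our proofs draw on several classical ideas. A clock with $\Theta(\tau)$ close to $1$ is a semigroup analogue of an honest time that avoids all stopping times. Az\'ema \cite{Azema} proved that the total compensator of such a time is exponentially distributed; see also \cite[Section~8]{Nikeghbali}. The implication (c)$\Rightarrow$(b) rests on an approximate version of this fact, which we prove directly. For (a)$\Rightarrow$(c), we examine near equality in the Garsia--Neveu proof of the dual Doob inequality (see \cite{Garsia}), carried out on Rota's path space. In the applications we choose times and test functions alternately, as in \cite{CHMNW}, and we pass from vectors to sets by thresholding Gaussian fields, as Connes and Weiss \cite{ConnesWeiss} did.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semigroups and transition kernels}

As in \cite{CHMNW}, the operators $T_t$ are positive contractions on every $L^q(\mu)$, $1\le q\le\infty$. On $L^2(\mu)$ they are self-adjoint and form a strongly continuous semigroup. All functions are real valued unless stated otherwise. We use Stein's inequality in the following form; see \cite[Theorem~2.1]{CHMNW} and \cite{Stein,Starr}.

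\begin{theorem}\label{thm:stein}
For $1<p<\infty$ and $f\in L^p(\mu)$ we have $\|T^*f\|_p\le p'\|f\|_p$.
\end{theorem}

In any argument that starts from countably many functions, we may assume that $X$ is a standard Borel space. Indeed, take a countable ring of sets of finite measure that covers $X$ and makes the given functions measurable. Enlarge it countably many times, so that together with each set $B$ it contains $\{T_t\one_B>r\}$ for all positive rationals $t,r$. The $L^q$ spaces of the generated $\sigma$-algebra are invariant under the semigroup. The map $x\mapsto(\one_B(x))_B$ identifies them with the $L^q$ spaces of a $\sigma$-finite measure on $\{0,1\}^{\N}$, and clocks on that space pull back to clocks on $X$.

On a standard Borel space, each $T_t$ is given by a sub-probability kernel $T_t(x,\dd y)$, and the measure $\mu(\dd x)T_t(x,\dd y)$ is symmetric. Expanding the square gives
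\begin{equation}\label{eq:energy}
 \iint|u(x)-u(y)|^2\,T_t(x,\dd y)\,\mu(\dd x)\le2\ip{u-T_tu}{u}\le2t\|A^{1/2}u\|_2^2 .
\end{equation}

\subsection{A square function estimate}

A \emph{configuration} is a family $(D_k)_{k\in\Z}$ of disjoint measurable sets, all but finitely many of them empty, whose union $E$ has finite positive measure. We always write
\[
 E_k=\bigcup_{i<k}D_i .
\]
Multiplying $\mu$ by a constant changes neither $\Theta$ nor any operator norm, so we normalize each configuration by $\mu(E)=1$.

Fix $0<\gamma\le1/2$. The value $\gamma=1/2$ is used everywhere except in Proposition~\ref{prop:lower}. Put
\[
 \psi(\lambda)=\min\{\lambda,\lambda^{-1}\}^{\gamma},\qquad Q_k=\psi(2^kA).
\]
By the spectral theorem,
\begin{equation}\label{eq:LP}
 \sum_k\|Q_kf\|_2^2\le C_\gamma\|f\|_2^2 .
\end{equation}
We need a version of \eqref{eq:LP} in which the function varies with $k$.

\begin{lemma}\label{lem:square}
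Every configuration satisfies $\sum_k\|Q_k\one_{E_k}\|_2^2\le C_\gamma$.
\end{lemma}

\begin{proof}
Let $h=\sum_iT_{2^i}\one_{D_i}$. Since $|\ip hf|\le\int_ET^*f\dd\mu$, Theorem~\ref{thm:stein} gives $\|h\|_2\le2$. Write
\[
 \one_{E_k}=h+\sum_{i<k}(\Id-T_{2^i})\one_{D_i}-\sum_{i\ge k}T_{2^i}\one_{D_i}.
\]
The inequalities $1-e^{-s}\le s^\gamma$ and $e^{-s}\le s^{-\gamma}$, together with the spectral theorem, yield
\[
 \|Q_k\one_{E_k}\|_2\le\|Q_kh\|_2+\sum_i2^{-\gamma|k-i|}\mu(D_i)^{1/2}.
\]
Now apply \eqref{eq:LP} and Young's inequality on $\ell^2(\Z)$.
\end{proof}

We shall work with sequences of configurations. The index of the sequence is suppressed, and limits and the symbol $o(1)$ refer to it. A sequence is called \emph{thin} if
\[
 \sum_k\|T_{2^k}\one_{D_k}\|_2^2\longrightarrow0 .
\]

\begin{lemma}\label{lem:thin}
Let $b$ be a bounded Borel function on $[0,\infty)$ that tends to $0$ at infinity. Along a thin sequence,
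\[
 \sum_k\|b(2^kA)v_k\|_2^2\longrightarrow0,
\]
uniformly over all functions $v_k$ with $|v_k|\le\one_{D_k}$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $C_\delta$ with $b(\lambda)^2\le\delta+C_\delta e^{-2\lambda}$. By the spectral theorem and positivity, the sum is at most $\delta+C_\delta\sum_k\|T_{2^k}\one_{D_k}\|_2^2$.
\end{proof}

\subsection{Reduction to dyadic times}

Put $R_k=(\Id+2^kA)^{-1}$. These operators are symmetric and sub-Markovian.

\begin{proposition}\label{prop:dyadic}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\theta(T)=1$.
\item Some sequence of configurations satisfies $\sum_k\ip{T_{2^k}\one_{D_k}}{\one_{E_k}}\to1$.
\item Some sequence of configurations satisfies $\sum_k\ip{R_k\one_{D_k}}{\one_{E_k}}\to1$.
\end{enumerate}
Every sequence as in \textup{(ii)} or \textup{(iii)} is thin.
\end{proposition}

\begin{proof}
Let $S_k=T_{2^k}$ in case (ii) and $S_k=R_k$ in case (iii). Since $\sum_k\ip{S_k\one_{D_k}}{\one_E}\le1$, we have $\sum_k\ip{S_k\one_{D_k}}{\one_{D_k}}\to0$. As $e^{-2\lambda}\le e^{-\lambda}\le(1+\lambda)^{-1}$, the sequence is thin. Moreover, $|(1+\lambda)^{-1}-e^{-\lambda}|\le\psi(\lambda)^2$. Hence the sums in (ii) and (iii) differ by at most $\sum_k\|Q_k\one_{D_k}\|_2\|Q_k\one_{E_k}\|_2$, which tends to $0$ by Lemmas~\ref{lem:square} and~\ref{lem:thin}. Thus (ii) and (iii) are equivalent. Taking $\tau=2^k$ on $D_k$ shows that (ii) implies (i).

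Assume (i). Take clocks with $\mu(E)=1$ and $\varepsilon=1-\Theta(\tau)\to0$, and put $D_k=\{2^k\le\tau<2^{k+1}\}$. Write $\chi_t=\one_{\{\tau=t\}}$, and $\chi_I=\one_{\{\tau\in I\}}$ for an interval $I$. Since $\sum_t\ip{T_t\chi_t}{\one_E}\le1$, we have $\sum_t\sum_{s\ge t}\ip{T_t\chi_t}{\chi_s}\le\varepsilon$. By symmetry,
\begin{equation}\label{eq:min}
 \sum_{s,t}\ip{T_{\min\{s,t\}}\chi_s}{\chi_t}\le2\varepsilon .
\end{equation}

We first show that the sequence is thin. Fix an integer $M\ge1$ and divide each $[2^k,2^{k+1})$ into $M$ equal intervals. For such an interval $I=[a,b)$, put $d_I=\|T_{a/2}\chi_I\|_2$. Inserting $T_a=T_{\min\{s,t\}}+\int_a^{\min\{s,t\}}AT_r\dd r$ into $d_I^2=\sum_{s,t\in I}\ip{T_a\chi_s}{\chi_t}$, we get
\[
 d_I^2=\sum_{s,t\in I}\ip{T_{\min\{s,t\}}\chi_s}{\chi_t}+\int_a^b\ip{AT_r\chi_{(r,b)}}{\chi_{(r,b)}}\dd r .
\]
If $r\ge a$ and $0\le v\le\chi_I$, then $\|AT_{r-a/2}\|_{2\to2}\le1/a$, and positivity gives
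\[
 \ip{AT_rv}{v}\le\|AT_{r-a/2}v\|_2\|T_{a/2}v\|_2\le a^{-1}\|\chi_I\|_2\,d_I .
\]
Since $b-a\le a/M$, the integral is at most $\frac12d_I^2+\frac1{2M^2}\|\chi_I\|_2^2$. Summing over $I$ and using \eqref{eq:min}, we obtain $\sum_Id_I^2\le4\varepsilon+M^{-2}$. If $I\subset[2^k,2^{k+1})$, then $a/2<2^k$, so $\|T_{2^k}\chi_I\|_2\le d_I$. Therefore
\[
 \sum_k\|T_{2^k}\one_{D_k}\|_2^2\le M\sum_Id_I^2\le4M\varepsilon+M^{-1}.
\]
As $M$ is arbitrary, the sequence is thin.

Next, let $v_{k,u}=\chi_{(2^ku,\,2^{k+1})}$ for $1\le u\le2$. Then
\[
 \sum_{2^k\le t<2^{k+1}}T_t\chi_t=T_{2^k}\one_{D_k}-\int_1^2 2^kAT_{2^ku}v_{k,u}\dd u .
\]
Pair this identity with $\one_{E_{k+1}}$ and sum over $k$. Since $\lambda e^{-u\lambda}\le\psi(\lambda)^2$, we find
\[
 1-\varepsilon\le\sum_k\ip{T_{2^k}\one_{D_k}}{\one_{E_k}+\one_{D_k}}
 +\int_1^2\sum_k\|Q_kv_{k,u}\|_2\bigl(\|Q_k\one_{E_k}\|_2+\|\one_{D_k}\|_2\bigr)\dd u .
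\]
The integral tends to $0$ by Lemmas~\ref{lem:square} and~\ref{lem:thin}. Also $\sum_k\ip{T_{2^k}\one_{D_k}}{\one_{D_k}}\to0$ by thinness and the Cauchy--Schwarz inequality. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The implication (b)$\Rightarrow$(a) is trivial. We prove (c)$\Rightarrow$(b), then (a)$\Rightarrow$(c), and finally the equivalence of (c) and (d). Throughout this section, $1<p<\infty$ and $q=p'$.

\subsection{Sufficiency}

By Theorem~\ref{thm:stein}, the implication (c)$\Rightarrow$(b) follows from the case $m(\lambda)=e^{-\lambda}$ of the next result.

\begin{proposition}\label{prop:lower}
Suppose that $\theta(T)=1$. Let $m\colon[0,\infty)\to\R$ be a Borel function with $|m(\lambda)-e^{-\lambda}|\le C\min\{\lambda,\lambda^{-1}\}^{2\gamma}$ for some $0<\gamma\le1/2$. If
\[
 \Bigl\|\sup_{k\in\Z}|m(2^kA)f|\Bigr\|_p\le K\|f\|_p\qquad(f\in L^2\cap L^p),
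\]
then $K\ge p'$.
\end{proposition}

\begin{proof}
Take a sequence of configurations as in Proposition~\ref{prop:dyadic}(ii). It is thin. Put
\[
 a_k=T_{2^k}\one_{D_k},\qquad h=\sum_ka_k,\qquad h_k=\sum_{i>k}a_i,\qquad
 \varepsilon=1-\sum_k\int_{E_k}a_k\dd\mu .
\]
Then $\varepsilon\to0$. Let $\varphi$ be a bounded Lipschitz function on $[0,\infty)$, with Lipschitz constant $L$, and let $\Phi(s)=\int_0^s\varphi$. We claim that
\begin{equation}\label{eq:volterra}
 \Bigl\|\sum_kT_{2^k}\bigl(\one_{D_k}\varphi(h)\bigr)-\Phi(h)\Bigr\|_1\longrightarrow0 .
\end{equation}
We pass from the sum to $\Phi(h)$ in three steps.

First, replace $\varphi(h)$ by $\varphi(h_k)$ in the $k$th term. Since $\sum_i\|a_i\|_1\le1$, the total error in $L^1$ is at most
\[
 L\sum_k\sum_{i\le k}\int_{D_k}a_i\dd\mu=L\sum_i\int_{E\setminus E_i}a_i\dd\mu\le L\varepsilon .
\]

Second, replace $T_{2^k}(\one_{D_k}\varphi(h_k))$ by $\varphi(h_k)a_k$. By symmetry of the kernel, the Cauchy--Schwarz inequality and \eqref{eq:energy}, the error is at most
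\begin{align*}
 L\sum_k\int_{D_k}\int|h_k(x)-h_k(y)|\,T_{2^k}(x,\dd y)\,\mu(\dd x)
 &\le\sqrt2L\sum_k\mu(D_k)^{1/2}\,2^{k/2}\|A^{1/2}h_k\|_2\\
 &\le\sqrt2L\sum_{k<i}2^{(k-i)/2}\mu(D_k)^{1/2}\|b(2^iA)\one_{D_i}\|_2,
\end{align*}
where $b(\lambda)=\lambda^{1/2}e^{-\lambda}$. This tends to $0$ by Young's inequality and Lemma~\ref{lem:thin}.

Third, the telescoping sum $\Phi(h)=\sum_k\bigl(\Phi(h_k+a_k)-\Phi(h_k)\bigr)$ gives
\[
 \Bigl\|\Phi(h)-\sum_k\varphi(h_k)a_k\Bigr\|_1\le L\sum_k\|a_k\|_2^2\longrightarrow0 .
\]
This proves \eqref{eq:volterra}.

We now find the limiting distribution of $h$. Integrate \eqref{eq:volterra} over $E$ and use the bound $\sum_k\int_{D_k}(1-T_{2^k}\one_E)\dd\mu\le\varepsilon$. This gives
\[
 \int_E\bigl(\varphi(h)-\Phi(h)\bigr)\dd\mu\longrightarrow0 .
\]
For $\varphi(s)=e^{-rs}$ with $r>0$, it says that $\int_Ee^{-rh}\dd\mu\to1/(1+r)$. By the continuity theorem for Laplace transforms, the law of $h$ under $\mu|_E$ converges weakly to $\eta(\dd s)=e^{-s}\dd s$ on $[0,\infty)$.

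Let $\varphi,\omega\ge0$ be compactly supported Lipschitz functions on $[0,\infty)$, and put $f=\one_E\,\omega(h)$. By \eqref{eq:LP} and Lemma~\ref{lem:thin},
\[
 \sum_k\bigl|\ip{(m(2^kA)-T_{2^k})f}{\one_{D_k}\varphi(h)}\bigr|
 \le C\sum_k\|Q_kf\|_2\|Q_k(\one_{D_k}\varphi(h))\|_2\longrightarrow0 .
\]
Together with H\"older's inequality and \eqref{eq:volterra}, this yields
\[
 K\|f\|_p\|\one_E\varphi(h)\|_q\ge\sum_k\ip{m(2^kA)f}{\one_{D_k}\varphi(h)}=\int_E\omega(h)\Phi(h)\dd\mu+o(1).
\]
In the limit we obtain
\[
 \int\omega\,\Phi\dd\eta\le K\|\omega\|_{L^p(\eta)}\|\varphi\|_{L^q(\eta)} .
\]
By monotone convergence, this extends to $\omega(s)=e^{\beta s/p}$ and $\varphi(s)=e^{\beta s/q}$ with $0<\beta<1$. It then reads
\[
 \frac q\beta\Bigl(\frac1{1-\beta}-\frac1{1-\beta/p}\Bigr)\le\frac K{1-\beta},
\]
that is, $K\ge(1-\beta/p)^{-1}$. Let $\beta\uparrow1$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:lower} applies to the dyadic times $T_{2^k}$, to the ergodic averages $t^{-1}\int_0^tT_s\dd s$, to the resolvents $(\Id+tA)^{-1}$, and to the semigroups $e^{-tA^\beta}$ with $0<\beta<1$. The corresponding maximal operators are dominated by $T^*$. By Theorem~\ref{thm:main}, each of them has norm $p'$ if and only if $T^*$ does.
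\end{remark}

\subsection{Necessity}

Assume that $\|T^*\|_{p\to p}=q$. Choose a sequence of functions $f\ge0$ with $\|f\|_p=1$, and of finite sets of times $0<t_1<\dots<t_N$, such that $\|\max_jT_{t_j}f\|_p\to q$. We again suppress the index of the sequence. Let $J(x)$ be the least $j$ at which the maximum is attained, and let $g\ge0$, $\|g\|_q=1$, be the norming function of $\max_jT_{t_j}f$. Put
\[
 g_j=g\one_{\{J=j\}},\qquad h=\sum_jT_{t_j}g_j .
\]
Then $\ip fh\to q$, so $\liminf\|h\|_q\ge q$. The required clock will be the restriction of $t_J$ to a level set of $g$.

\medskip\noindent\emph{Step 1: the path space.}
Put $t_0=0$. Let $Z_0,\dots,Z_N$ be the Markov chain with initial measure $\mu$ whose $j$th step uses the kernel of $T_{(t_j-t_{j-1})/2}$. Missing mass is sent to an absorbing point $\partial$, at which all functions on $X$ are set to zero. Write
\[
 \bar J=J(Z_0),\qquad\bar g=g(Z_0).
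\]
Given the chain, sample a further point $Y\in X\cup\{\partial\}$ from $T_{t_{\bar J}/2}(Z_{\bar J},\cdot)$. Let $U$ be uniform on $[0,1]$ and independent of everything else. We denote the resulting $\sigma$-finite measure by $\PP$ and its integral by $\EE$. Norms of random variables are taken with respect to $\PP$. On $\{J=j\}\times X$, the law of $(Z_0,Y)$ is $\mu(\dd x)T_{t_j}(x,\dd y)$.

Define
\[
 a_j=(T_{t_j/2}g_j)(Z_j),\qquad B_j=\sum_{i\ge j}a_i,\qquad W_j=B_{j+1}+Ua_j,
\]
with $B_{N+1}=0$, and put $B=B_1$ and $W=W_{\bar J}$. Then $B\in L^q(\PP)$ and $0\le W_j\le B$. Moreover, $\EE(B\mid Z_0)=h(Z_0)$, so that $\|B\|_q\ge\|h\|_q$.

For nonnegative measurable functions $\Psi_j(y,w)$ that vanish when $y=\partial$, we have
\begin{equation}\label{eq:exchange}
 \sum_j\EE\bigl[a_j\Psi_j(Z_0,W_j)\bigr]=\EE\bigl[\bar g\,\Psi_{\bar J}(Y,W)\bigr].
\end{equation}
To see this, condition on $Z_j=z\in X$. By symmetry, $Z_0$ is then distributed according to $T_{t_j/2}(z,\cdot)$, with $z$ integrated against $\mu$. By the Markov property, $W_j$ has a conditional law $\kappa_j(z,\cdot)$ that does not depend on $Z_0$. Hence the $j$th term on the left and the contribution of $\{\bar J=j\}$ on the right are both equal to
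\[
 \int T_{t_j/2}g_j(z)\iint\Psi_j(y,w)\,T_{t_j/2}(z,\dd y)\,\kappa_j(z,\dd w)\,\mu(\dd z).
\]

\medskip\noindent\emph{Step 2: near equality.}
We have $B^q=q\sum_ja_j\int_0^1(B_{j+1}+ua_j)^{q-1}\dd u$. Applying \eqref{eq:exchange} with $\Psi_j(y,w)=\one_X(y)w^{q-1}$ gives
\begin{equation}\label{eq:chain}
 q^{-1}\|B\|_q^q=\sum_j\EE\bigl[a_jW_j^{q-1}\bigr]\le\EE\bigl[\bar g\,W^{q-1}\bigr]\le\|W\|_q^{q-1}\le\|B\|_q^{q-1}.
\end{equation}
Thus $\|B\|_q\le q$. Since $\liminf\|B\|_q\ge q$, every member of \eqref{eq:chain} tends to $q^{q-1}$.

It follows that $\|B-W\|_q^q\le\|B\|_q^q-\|W\|_q^q\to0$. Now $B-W\ge(1-U)(B-B_{\bar J+1})$, and $U$ is independent of the chain. Therefore
\begin{equation}\label{eq:tail}
 \|B-B_{\bar J+1}\|_q\longrightarrow0 .
\end{equation}
The function $(W/\|W\|_q)^{q-1}$ has norm one in $L^p$. Its pairing with $W/\|W\|_q$ is $1$, and its pairing with the unit vector $\bar g$ tends to $1$. By uniform convexity of $L^q$, we get $\|W-q\bar g\|_q\to0$, and hence also $\|B-q\bar g\|_q\to0$. The map $v\mapsto|v|^{q-1}$ from $L^q$ to $L^p$ is uniformly continuous on bounded sets, so
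\begin{equation}\label{eq:powers}
 \|W^{q-1}-(q\bar g)^{q-1}\|_p+\|B^{q-1}-(q\bar g)^{q-1}\|_p\longrightarrow0 .
\end{equation}
The moduli of convexity and continuity used here depend only on $q$.

\medskip\noindent\emph{Step 3: the clock.}
Apply \eqref{eq:exchange} again, this time with
\[
 \Psi_j(y,w)=\one_{\{J<j\}}(y)\min\{qg(y),w\}^{q-1}.
\]
We compare the left side with $\sum_j\EE[a_jW_j^{q-1}]$. Treating $j\le\bar J$ and $j>\bar J$ separately and using $W_j\le B$, we see that the difference is at most
\[
 \EE\bigl[(B-B_{\bar J+1})B^{q-1}\bigr]+\EE\bigl[B\,|B^{q-1}-(q\bar g)^{q-1}|\bigr].
\]
This tends to $0$ by \eqref{eq:tail} and \eqref{eq:powers}. So both sides of \eqref{eq:exchange} tend to $q^{q-1}$. On the right side, \eqref{eq:powers} allows us to replace $W$ by $q\bar g$. We conclude that $\EE[\bar g\,V^{q-1}]\to1$, where
\[
 V=\min\{g(Z_0),g(Y)\}\,\one_{\{Y\in X,\ J(Y)<J(Z_0)\}} .
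\]
By H\"older's inequality, $\liminf\|V\|_q\ge1$. Given $\delta>0$, all sufficiently late members of the sequence therefore satisfy
\[
 \int_0^\infty\PP(V^q>\lambda)\dd\lambda>1-\delta=(1-\delta)\int_0^\infty\mu(g^q>\lambda)\dd\lambda .
\]
Hence there is $\lambda>0$ such that $E=\{g^q>\lambda\}$ satisfies $\PP(V^q>\lambda)>(1-\delta)\mu(E)$. In particular, $0<\mu(E)<\infty$. For the clock $\tau=t_J$ on $E$ we have
\[
 \mu(E)\,\Theta(\tau)=\PP\bigl(Z_0\in E,\ Y\in E,\ J(Y)<J(Z_0)\bigr)=\PP(V^q>\lambda).
\]
Thus $\Theta(\tau)>1-\delta$, and (c) follows.

\subsection{The growth condition}

Assume (d), with $C>1$. Since $\alpha>0$, the sets $F_k$ have finite measure. Define a clock on $F_{k_1}$ by $\tau=2^{k_0-1}$ on $F_{k_0}$ and $\tau=2^k$ on $F_{k+1}\setminus F_k$. Then $\Theta(\tau)\ge\alpha(1-1/C)$. As $\alpha$ and $C$ are arbitrary, (c) holds.

Conversely, assume (c) and fix $\alpha$. By Proposition~\ref{prop:dyadic}, for every $\varepsilon>0$ there is a configuration with $\sum_k\int_{D_k}(1-T_{2^k}\one_{E_k})\dd\mu\le\varepsilon$. Choose $k_0<k_1$ with $E_{k_0}=\varnothing$ and $E_{k_1}=E$, and let
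\[
 F_{k_0}=\bigcup_k\bigl(D_k\cap\{T_{2^k}\one_{E_k}\le\alpha\}\bigr).
\]
Then $\mu(F_{k_0})\le\varepsilon/(1-\alpha)$. Also $\mu(F_{k_0})>0$, because this set contains the first $D_k$ of positive measure. If $E_k\subset F_k$, then each point of $D_k$ either lies in $F_{k_0}$ or satisfies $T_{2^k}\one_{F_k}>\alpha$, so $E_{k+1}\subset F_{k+1}$. By induction, $\mu(F_{k_1})\ge\mu(E)=1$. Taking $\varepsilon$ small gives (d) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Applications to norms of maximal functions}\label{sec:applications}

\subsection{Semigroups with many scales}

We first give a general way to construct clocks. Let $\mathcal H$ be a real separable Hilbert space, and let $T_t$ act on $L^2(\mu;\mathcal H)$ coordinatewise. For $u$ in this space, $t\mapsto\ip{T_tu}u$ is continuous, nonnegative and nonincreasing.

\begin{proposition}\label{prop:scales}
Suppose that for all $N\ge1$ and $\varepsilon>0$ there are a set $F$ with $0<\mu(F)<\infty$, times $0<t_0<\dots<t_N$, and measurable maps $u_1,\dots,u_N\colon X\to\mathcal H$ with $|u_j|=\one_F$, such that
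\[
 \ip{T_{t_{j-1}}u_j}{u_j}\ge(1-\varepsilon)\mu(F),\qquad\ip{T_{t_j}u_j}{u_j}\le\varepsilon\mu(F)\qquad(1\le j\le N).
\]
Then the semigroup is extremal.
\end{proposition}

\begin{proof}
Fix $0<\delta<1$ and an integer $M\ge2$. We use the hypothesis with $N=Mn$ and $\varepsilon=1/n$, and let $n\to\infty$. Normalize $\mu(F)=1$. Let $\pi_t$ be the restriction of $\mu(\dd x)T_t(x,\dd y)$ to $F\times F$; its mass is at most $1$. Put $c_j(x,y)=\ip{u_j(x)}{u_j(y)}_{\mathcal H}\in[-1,1]$.

The integral $\int c_ic_j\dd\pi_t$ is nonincreasing in $t$, because it equals $\ip{T_t(u_i\otimes u_j)}{u_i\otimes u_j}$. Also $c_ic_j\le c_i+(1-c_j)$. Hence, for $i<j$ and $t\ge t_i$,
\[
 \int c_ic_j\dd\pi_t\le\int c_i\dd\pi_{t_i}+\int(1-c_j)\dd\pi_{t_i}\le\frac2n .
\]
Put $s_l=t_{ln}$ for $0\le l\le M$, and $C_l=n^{-1}\sum_{(l-1)n<j\le ln}c_j$ for $1\le l\le M$. Then
\[
 \int C_l^2\dd\pi_{s_l}\le\frac3n,\qquad\int C_k\dd\pi_{s_l}\ge1-\frac1n\quad(k>l).
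\]
Thus, for $1\le l<M$, the mass of $\pi_{s_l}$ tends to $1$, and $(C_l,C_{l+1},\dots,C_M)$ tends to $(0,1,\dots,1)$ in $\pi_{s_l}$-measure.

Let $\xi_1,\dots,\xi_M$ be independent centered Gaussian fields on $F$ with covariances $C_1,\dots,C_M$. Jointly measurable versions are obtained by expanding the $u_j$ in an orthonormal basis. Each $\xi_l(x)$ is a standard Gaussian variable, and we choose $b$ with $\PP(\xi_l(x)>b)=\delta$. Let $\ell(x)$ be the largest $l$ with $\xi_l(x)>b$, or $0$ if there is none. Consider the random clock $\tau=s_\ell$ on $F$. For $l\ge1$,
\[
 \PP\bigl(\ell(y)<\ell(x)=l\bigr)=\PP\bigl(\xi_l(y)\le b<\xi_l(x)\bigr)\prod_{k>l}\PP\bigl(\xi_k(x)\le b,\ \xi_k(y)\le b\bigr).
\]
This is a fixed continuous function of $(C_l,\dots,C_M)(x,y)$, and its value at $(0,1,\dots,1)$ is $\delta(1-\delta)^{M-l+1}$. Integrating against $\pi_{s_l}$ and summing over $l$, we obtain
\[
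 \theta(T)\ge\liminf_{n\to\infty}\EE\,\Theta(\tau)\ge\sum_{l=1}^{M-1}\delta(1-\delta)^{M-l+1}.
\]
Let $M\to\infty$ and then $\delta\to0$, and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diagonal}]
Normalize $\mu(F)=1$. To a partition $(F_i)$ associate $u=\sum_i\one_{F_i}e_i$, where $(e_i)$ is orthonormal in $\mathcal H$. Then $|u|=\one_F$, and the sum in \eqref{eq:diagonal} is $\ip{T_{t_0}u}u$. For $0<t<t_0$, the spectral theorem and Jensen's inequality give $\ip{T_tu}u\le\ip{T_{t_0}u}u^{t/t_0}$. So \eqref{eq:diagonal} holds at every positive time.

Now choose the data in Proposition~\ref{prop:scales} downwards, starting from $t_N=1$. Given $t_j$, take a partition for which $\ip{T_{t_j}u_j}{u_j}\le\varepsilon$. Then choose $t_{j-1}<t_j$ by strong continuity.
\end{proof}

\begin{remark}\label{rem:compact}
Suppose that $\mu$ is nonatomic and that $f\mapsto T_{t_0}(\one_Ff)$ is compact. After shrinking $F$, we may assume that $0<\mu(F)<\infty$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the compact nonnegative operator $\one_FT_{t_0}\one_F$. For a partition of $F$ into $n$ sets of equal measure, the sum in \eqref{eq:diagonal} is at most $\mu(F)(\lambda_1+\dots+\lambda_n)/n$, which tends to $0$. Thus Corollary~\ref{cor:diagonal} contains \cite[Theorem~1.1]{CHMNW}.
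\end{remark}

\subsection{Maximal functions on groups and graphs}

The spectral condition in Corollary~\ref{cor:groups} is necessary for every semigroup.

\begin{lemma}\label{lem:gap}
If $\sigma(A)\subset\{0\}\cup[a,b]$ with $0<a<b<\infty$, then the semigroup is not extremal.
\end{lemma}

\begin{proof}
Suppose otherwise, and take a thin sequence as in Proposition~\ref{prop:dyadic}(ii). Fix $L>0$. For $2^k\le L$ we have $\mu(D_k)\le e^{2bL}\|T_{2^k}\one_{D_k}\|_2^2$, so these $k$ contribute $o(1)$ to the sum in (ii). Let $P=\lim_{t\to\infty}T_t$ be the orthogonal projection onto $\ker A$. It preserves positivity, so by symmetry
\[
 \sum_{2^k>L}\ip{P\one_{D_k}}{\one_{E_k}}\le\tfrac12\ip{P\one_E}{\one_E}\le\tfrac12 .
\]
Since $\|T_t-P\|_{2\to2}\le e^{-at}$, we get $1\le\frac12+\sum_{2^k>L}e^{-a2^k}$. This fails for large $L$.
\end{proof}

For the converse we localize to sets $F$, with $0<\mu(F)<\infty$, that satisfy
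\begin{equation}\label{eq:folner}
 \ip{T_s\one_F}{\one_F}\ge(1-\varepsilon)\mu(F).
\end{equation}
For a measurable map $v$ from $X$ to the unit sphere of $\mathcal H$, put
\[
 \Gamma_v(x,t)=\int\ip{v(x)}{v(y)}_{\mathcal H}\,T_t(x,\dd y).
\]
If \eqref{eq:folner} holds and $t\le s$, then $\int_FT_t\one_{X\setminus F}\dd\mu\le\varepsilon\mu(F)$. Hence $u=\one_Fv$ satisfies
\begin{equation}\label{eq:localize}
 \Bigl|\ip{T_tu}u-\int_F\Gamma_v(x,t)\,\mu(\dd x)\Bigr|\le\varepsilon\mu(F).
\end{equation}

\begin{lemma}\label{lem:large-time}
Suppose that $0\in\sigma(A)$. Suppose also that for all $s,\varepsilon>0$ there is a map $v$ as above with $\inf_x\Gamma_v(x,s)\ge1-\varepsilon$ and $\sup_x\Gamma_v(x,t)\to0$ as $t\to\infty$. Then the semigroup is extremal.
\end{lemma}

\begin{proof}
We first show that \eqref{eq:folner} can be achieved for all $s,\varepsilon>0$. Since $0\in\sigma(A)$, for each $\delta>0$ there is $f\ge0$ with $\|f\|_2=1$ and $\ip{T_sf}f\ge1-\delta$. The inequality $\min\{a,b\}^2\ge ab-a|a-b|$, valid for $a,b\ge0$, and \eqref{eq:energy} give
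\[
 \iint\min\{f(x),f(y)\}^2\,T_s(x,\dd y)\,\mu(\dd x)\ge1-\delta-\sqrt{2\delta}.
\]
The left side equals $\int_0^\infty\ip{T_s\one_{\{f^2>\lambda\}}}{\one_{\{f^2>\lambda\}}}\dd\lambda$. For small $\delta$, some set $\{f^2>\lambda\}$ therefore satisfies \eqref{eq:folner}.

Start from $t_0=1$. Given $t_{j-1}$, choose $v_j$ with $\Gamma_{v_j}(\cdot,t_{j-1})\ge1-\varepsilon$, and then $t_j>t_{j-1}$ with $\Gamma_{v_j}(\cdot,t_j)\le\varepsilon$. Finally choose $F$ satisfying \eqref{eq:folner} with $s=t_N$. By \eqref{eq:localize}, the maps $u_j=\one_Fv_j$ satisfy the hypothesis of Proposition~\ref{prop:scales} with $2\varepsilon$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Necessity is Lemma~\ref{lem:gap}. For sufficiency, let $\rho$ be the right regular representation on $\mathcal H=L^2(G,\mu)$, so that $T_t=\int\rho(g)\dd\nu_t(g)$. To a unit vector $\phi\in\mathcal H$ associate $v(x)=\rho(x)\phi$. Since $\ip{v(x)}{v(xg)}=\ip\phi{\rho(g)\phi}$, we have
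\[
 \Gamma_v(x,t)=\ip{T_t\phi}\phi\qquad(x\in G).
\]

If $0$ is an accumulation point of $\sigma(A)$, take $\phi$ in the spectral subspace of $(0,\delta)$, with $\delta$ small. Then Lemma~\ref{lem:large-time} applies.

If $A$ is unbounded, fix any $F$ of finite positive measure, and choose $t_N$ so small that \eqref{eq:folner} holds with $s=t_N$. Given $t_j$, choose a unit vector $\phi_j$ with $\ip{T_{t_j}\phi_j}{\phi_j}\le\varepsilon$, and then $t_{j-1}<t_j$ with $\ip{T_{t_{j-1}}\phi_j}{\phi_j}\ge1-\varepsilon$. By \eqref{eq:localize}, Proposition~\ref{prop:scales} applies.

In case (a), $A$ is a Fourier multiplier whose symbol is continuous on a connected group, vanishes at the origin, and is not identically zero. Its spectrum therefore contains an interval $[0,c]$ with $c>0$.

In case (b), $A$ is bounded, and Kesten's theorem \cite{Kesten} states that $0\in\sigma(A)$ if and only if $G$ is amenable. If $G$ is finite, so is $\sigma(A)$. If $G$ is infinite, then $0$ is not an eigenvalue, because $\ip{Af}f=0$ forces $f$ to be constant. So in this case $0$ belongs to $\sigma(A)$ exactly when it is an accumulation point of $\sigma(A)$.
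\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $\Delta$ be the maximal degree and $d$ the graph distance. For $\beta>0$, put $w_x=e^{-\beta d(x,\cdot)}$. The growth assumption gives $C_\beta=\sup_x\|w_x\|_1<\infty$. Since $\ip{Aw_x}{w_x}\le\Delta(e^\beta-1)^2\|w_x\|_2^2$ and $\beta$ is arbitrary, $0\in\sigma(A)$.

Let $v(x)=w_x/\|w_x\|_2\in\ell^2(X)$. Then $v(y)\ge e^{-2\beta d(x,y)}v(x)$ pointwise, so $\ip{v(x)}{v(y)}\ge1-2\beta d(x,y)$. The walk makes at most $\Delta s$ jumps on average by time $s$. Hence $\Gamma_v(x,s)\ge1-2\beta\Delta s$, which is close to $1$ for small $\beta$.

Since $\|w_x\|_2\ge1$, we also have
\[
 0\le\Gamma_v(x,t)\le C_\beta^2\|T_t\|_{1\to\infty}=C_\beta^2\|T_{t/2}\|_{2\to\infty}^2 .
\]
Summing the increments of $f^2$ along an infinite simple path gives $\|f\|_\infty^2\le2\|f\|_2\|A^{1/2}f\|_2$ for $f\in\ell^2(X)$. It follows that $\|T_{t/2}\|_{2\to\infty}^2\le2t^{-1/2}$. Now apply Lemma~\ref{lem:large-time}.
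\end{proof}

\subsection{Comparable Dirichlet forms}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
By symmetry, it suffices to assume that $(T_t)_{t\ge0}$ is extremal. Multiplying $w$ and $\mathcal E'$ by the same constant does not change $S_t$, so after enlarging $C$ we may assume that $1\le w\le C$. The form $\mathcal E$ is also a Dirichlet form on $L^2(w\mu)$. It therefore defines a symmetric sub-Markovian semigroup there \cite[Theorem~1.4.1]{FOT}, namely $e^{-tw^{-1}A}$. So we may change first the measure and then the form. In each step we take a sequence as in Proposition~\ref{prop:dyadic}(iii) and verify (iii) for the new semigroup, whose objects carry a prime.

\smallskip\noindent\emph{Change of measure.}
Here $R_k'=(w+2^kA)^{-1}w$. In particular, $(w+2^kA)^{-1}$ preserves positivity, and so does
\[
 R_k-(w+2^kA)^{-1}=R_k(w-1)(w+2^kA)^{-1}.
\]
Let $u=R_k\one_{E_k}$ and $u'=R'_k\one_{E_k}$. Since $0\le u\le1$,
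\[
 (w+2^kA)(u-u')=(w-1)(u-\one_{E_k})\le(C-1)u\one_{X\setminus E_k}.
\]
Hence $u-u'\le(C-1)R_k(u\one_{X\setminus E_k})\le(C-1)(1-u)$, that is, $1-u'\le C(1-u)$. Therefore
\[
 \sum_k\int_{D_k}(1-R_k'\one_{E_k})\,w\dd\mu\le C^2\sum_k\int_{D_k}(1-R_k\one_{E_k})\dd\mu\longrightarrow0 .
\]
As $\int_Ew\dd\mu\ge1$, this gives (iii).

\smallskip\noindent\emph{Change of form.}
Now the two measures agree. For $f,g\in L^2$, the weak form of the two resolvent equations gives
\[
 \ip{(R_k'-R_k)f}g=2^k(\mathcal E-\mathcal E')(R_kf,R_k'g).
\]
The forms are comparable and $\lambda^{1/2}/(1+\lambda)\le\psi(\lambda)$, so the right side is at most a constant times $\|Q_kf\|_2\|Q_k'g\|_2$ in absolute value. Take $f=\one_{D_k}$ and $g=\one_{E_k}$, and sum over $k$. The sum tends to $0$ by Lemma~\ref{lem:thin} for the old semigroup and Lemma~\ref{lem:square} for the new one.
\end{proof}

\appendix

\section{Two examples}\label{sec:examples}

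\begin{proof}[Proof of Proposition~\ref{prop:not-spectral}]
Equip $\N=\{1,2,\dots\}$ with the measure $\mu(\{n\})=2^{-n}$. We claim that every semigroup on this space satisfies $\theta(T)\le5/6$. Let $\tau$ be a clock on $E$, and put
\[
 x=\min E,\qquad t=\tau(x),\qquad r=T_t\one_{\{\tau<t\}}(x).
\]
Then $T_t\one_{\{x\}}(x)\le1-r$ and $\mu(E\setminus\{x\})\le\mu(\{x\})$. The Cauchy--Schwarz inequality for the form $\ip{T_t\cdot}\cdot$, applied to $\one_{\{x\}}$ and $\one_{\{\tau<t\}}$, gives $r^2\le1-r$. Thus $r\le2/3$. Since $x$ carries at least half of the measure of $E$, the claim follows.

Given a filtration that generates the $\sigma$-algebra of a probability space, with conditional expectations $\EE_0,\EE_1,\dots$, define
\[
 A=\sum_{n\ge1}n(\EE_n-\EE_{n-1}),\qquad e^{-tA}=(1-e^{-t})\sum_{n\ge0}e^{-nt}\,\EE_n\quad(t>0).
\]
This is a symmetric Markov semigroup. For the dyadic filtration of $[0,1)$ it is compact for $t>0$, and hence extremal by Remark~\ref{rem:compact}. For the filtration of $(\N,\mu)$ whose $n$th $\sigma$-algebra is generated by $\{1\},\dots,\{n\}$, it is not extremal, by the claim.

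Tensor both semigroups with the identity on $[0,1]$. By Fubini's theorem, the maximal norms do not change. Both spaces are now nonatomic, and both operators $A$ have pure point spectrum $\{0,1,2,\dots\}$ with infinite multiplicities. They are therefore unitarily equivalent.
\end{proof}

\begin{remark}
We finally describe an extremal semigroup that does not approximate dyadic martingales. On $\N$ with counting measure, let $\Pi_k$ replace a function on $\{1,\dots,k\}$ by its mean and leave the other values unchanged. Put $A=\sum_{k\ge2}2^{-k}(\Id-\Pi_k)$. Take independent exponential variables with rates $2^{-k}$, $k\ge2$, and let $\kappa(t)$ be the largest index whose variable is at most $t$, or $1$ if there is none. Since $\Pi_j\Pi_k=\Pi_{\max\{j,k\}}$,
\[
 T_t=\EE\,\Pi_{\kappa(t)},\qquad\PP(\kappa(t)\le k)=e^{-2^{-k}t}.
\]
For $t=n2^n$ we have $n\le\kappa(t)\le n+\sqrt n$ with probability tending to $1$. Hence $T_{n2^n}\one_{\{1,\dots,n-1\}}(n)\to1$. The clocks $\tau(n)=n2^n$ on $\{1,\dots,N\}$ thus show that $\theta(T)=1$.

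On the other hand, let $Hf(k)=k^{-1}\sum_{j\le k}|f(j)|$. As $\kappa$ is nondecreasing, the total variation of $t\mapsto T_tf(n)$ is at most
\[
 \sum_k|\Pi_{k+1}f(n)-\Pi_kf(n)|\le|f(n)|+Hf(n)+\sum_{k>n}\frac{|f(k)|+Hf(k-1)}k .
\]
By Hardy's inequality and its dual, this has $\ell^p$ norm at most $C_p\|f\|_p$. The dyadic martingale of a sum of $N$ independent signs has total variation $N$, while its $L^p$ norm is of order $\sqrt N$. So for large $N$, the dyadic conditional expectations of depth $N$ cannot be approximated by this semigroup in the sense of \cite[Section~3]{CHMNW}.
\end{remark}

\end{document}
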